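\documentclass[10pt,leqno]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=400pt,heightrounded]{geometry}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hd}{\mathcal{H}_d}
\newcommand{\HA}{\mathcal{H}_d^A}
\newcommand{\Eq}{E^q_{s,d}}
\newcommand{\Emin}{\mathcal{E}^q_{s,d}}
\newcommand{\T}{\tau_{s,d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Hypersingular Riesz energy with an external field]{A Short Proof of the Poppy-seed Theorem With an External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

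\begin{document}

\begin{abstract}
For a compact $d$-rectifiable subset of $\R^p$ and $s\ge d$, Hardin, Saff and Vlasiuk found the leading term of the minimal Riesz $s$-energy in an external field, and the weak$^*$ limit of asymptotically minimizing configurations. We give a short proof of their theorem in its full generality, including the case $s=d$ and lower semi-continuous fields that take the value $+\infty$. Like the original proof, it starts from the energy asymptotics without a field. Beyond that it uses only calculus and the convergence theorems for integrals. A single inequality, obtained by slicing the field along its level sets, gives the lower bound for the energy and, after differentiation, the limiting distribution.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\R^p$ be a compact set of dimension $d$, let $s\ge d$, and let $q$ be a function on $A$, called the \emph{external field}. This paper is about the $N$-point sets $\omega_N\subset A$ that minimize, or nearly minimize,
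\begin{equation}\label{energy}
\Eq(\omega_N):=E_s(\omega_N)+\frac{\T(N)}{N}\sum_{x\in\omega_N}q(x),
\qquad
E_s(\omega):=\sum_{\substack{x,y\in\omega\\ x\ne y}}|x-y|^{-s},
\end{equation}
where
\[
\T(N):=\begin{cases}N^{1+s/d},& s>d,\\ N^2\log N,& s=d.\end{cases}
\]
With this scaling, the repulsion and the field both contribute to the leading term. Hardin, Saff and Vlasiuk \cite[Theorem 2.1]{HSV} computed that term and showed that the points have a limiting density given by an explicit function of $q$. One can therefore produce nodes with a prescribed density by choosing the field. Our purpose is to give a simpler proof of their theorem.

The proof in \cite{HSV} begins with fields that are constant on each of finitely many balls and on the rest of $A$. It reaches bounded fields by the Lebesgue--Besicovitch and Vitali theorems, and unbounded ones by truncation. To find the distribution, it extracts a weak$^*$ limit, proves that the limit is absolutely continuous, and compares its density at pairs of Lebesgue points. The same authors later developed an axiomatic theory of short-range interactions \cite{HSVshort}. They also derived a weighted version of the case $s>d$ from their study of nearest neighbor energies \cite[Theorem 1.4]{HSVknn}. For $s>d$ and continuous fields on domains of $\R^d$, there is a large deviation principle due to Hardin, Lebl\'e, Saff and Serfaty \cite{HLSS}. A recent treatment of the $\Gamma$-convergence of the energy on the line is in \cite{MS}.

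We work instead with the Legendre dual of the problem. Passing to the dual is standard in statistical mechanics, where it is called the grand-canonical ensemble. See Lewin \cite[Theorem 5]{Lewin} for Riesz gases, and Garrod and Simmons \cite{GS} and Marchioro and Presutti \cite{MP} for slowly varying fields. The earlier work closest in method is that of Bouchitt\'e and Mahadevan \cite{BM}. They identify the limit of short-range pair energies on Euclidean domains by computing the limit of their conjugates on continuous potentials. Deducing equidistribution by perturbing the field and differentiating is also a known device, used by Szpiro, Ullmo and Zhang \cite{SUZ} and, for Fekete points, by Berman, Boucksom and Witt Nystr\"om \cite{BBW}.

What we add is an elementary slicing of a semi-continuous function by compact sets, which serves for both the upper and the lower bound. With it, these two ideas apply directly to every set and field allowed in \cite{HSV}. No covering theorem, differentiation of measures, weak$^*$ compactness or truncation is needed, and the cases $s>d$ and $s=d$ are treated together.

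\subsection{Hypersingular Riesz kernels}
A subset of $\R^p$ is \emph{$d$-rectifiable} if it is a Lipschitz image of a bounded subset of $\R^d$. Let $\Hd$ be the $d$-dimensional Hausdorff measure, normalized to agree with Lebesgue measure on $\R^d$. It is finite on $d$-rectifiable sets. Let $\mathcal E_s(K,N)$ be the infimum of $E_s$ over the $N$-point subsets of $K$, with $\inf\emptyset=+\infty$. The following is the energy part of the Poppy-seed bagel theorem of Hardin and Saff \cite{HS}, in the form proved by Borodachov, Hardin and Saff.

\begin{thm}[{\cite[Theorems 1 and 3]{BHS}}]\label{poppy}
Let $s\ge d$ and let $K\subset\R^p$ be compact and $d$-rectifiable. If $s=d$, suppose also that $K$ lies in a $d$-dimensional $C^1$ manifold. Then
\begin{equation}\label{nofield}
\lim_{N\to\infty}\frac{\mathcal E_s(K,N)}{\T(N)}=\frac{C_{s,d}}{\Hd(K)^{s/d}},
\end{equation}
where $C_{s,d}\in(0,\infty)$ depends only on $s$ and $d$. The right-hand side is $+\infty$ when $\Hd(K)=0$.
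\end{thm}

Theorem \ref{poppy} defines the constant in the main theorem, and it is also the starting point of \cite{HSV}. We do not reprove it, and it is the only result we quote. We do not use the uniform distribution of field-free minimizers or the weighted theorems of \cite{BHS}. We do use two simple operations from \cite{HS} and \cite[Section 3.1]{BHS}: dropping the interactions between parts of a configuration, and joining minimizers placed on separated sets.

After fixing notation, we state the main theorem and the dual inequality in Section \ref{s_main}. Both are proved in Section \ref{s_proofs}.

\subsection{Notation}
We write $\HA$ for the restriction of $\Hd$ to $A$, and $\#\omega$ for the cardinality of $\omega$. We put $(t)_+:=\max(t,0)$ and $\dist(x,\emptyset):=+\infty$. The minimum of \eqref{energy} over the $N$-point subsets of $A$ is denoted by $\Emin(A,N)$. For probability measures on $A$, the notation $\nu_N\stackrel{*}{\longrightarrow}\nu$ means that $\int g\dd\nu_N\to\int g\dd\nu$ for every continuous $g:A\to\R$.

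Two functions appear throughout. For $t>0$ let
\begin{equation}\label{phi}
\varphi(t):=\left(\frac{t}{C_{s,d}(1+s/d)}\right)^{d/s},
\qquad
\Phi(t):=\frac{s}{s+d}\,t\,\varphi(t),
\end{equation}
and let both vanish on $[-\infty,0]$. They are continuous and nondecreasing, and differentiation shows that
\begin{equation}\label{legendre}
\Phi'(t)=\varphi(t),\qquad
\Phi(t)=\max_{u\ge0}\bigl(tu-C_{s,d}\,u^{1+s/d}\bigr),\qquad t\in\R .
\end{equation}

\section{Main results}\label{s_main}

\subsection{The Poppy-seed theorem with an external field}
We shall prove the following theorem.

\begin{theorem}[{\cite[Theorem 2.1]{HSV}}]\label{main}
Let $0<d\le p$ and $s\ge d$. Let $A\subset\R^p$ be compact and $d$-rectifiable with $\Hd(A)>0$, and contained in a $d$-dimensional $C^1$ manifold if $s=d$. Let $q:A\to(-\infty,+\infty]$ be lower semi-continuous and finite on a set of positive $\HA$-measure. Then there is a unique real number $L_1$ for which
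\begin{equation}\label{mu}
\mathrm{d}\mu_A^q:=\left(\frac{L_1-q}{C_{s,d}(1+s/d)}\right)_+^{d/s}\dd\HA
\end{equation}
is a probability measure, and
\begin{equation}\label{limit}
\lim_{N\to\infty}\frac{\Emin(A,N)}{\T(N)}=S(q,A):=\int\frac{L_1+sq/d}{1+s/d}\dd\mu_A^q .
\end{equation}
Moreover, every sequence of $N$-point sets $\omega_N\subset A$ with $\Eq(\omega_N)/\T(N)\to S(q,A)$ satisfies
\begin{equation}\label{weak}
\frac1N\sum_{x\in\omega_N}\delta_x\stackrel{*}{\longrightarrow}\mu_A^q,\qquad N\to\infty .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{HSV} the constant $L_1$ is called positive, which it is when $q\ge0$. Adding a constant to $q$ adds the same constant to $L_1$, so we allow either sign.
\end{remark}

\subsection{The dual inequality}
The lower bound in \eqref{limit} and the convergence \eqref{weak} both come from the next estimate. It holds for arbitrary configurations.

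\begin{theorem}\label{dual}
Let $A$, $s$ and $d$ be as in Theorem \ref{main}, and let $f:A\to[-\infty,+\infty)$ be upper semi-continuous. Then every sequence of $N$-point sets $\omega_N\subset A$ satisfies
\begin{equation}\label{dualineq}
\limsup_{N\to\infty}\left(\frac1N\sum_{x\in\omega_N}f(x)-\frac{E_s(\omega_N)}{\T(N)}\right)\le\int\Phi(f)\dd\HA .
\end{equation}
\end{theorem}

\begin{remark}
The geometry of $A$ enters the proofs only through \eqref{nofield}. Both theorems therefore hold for every compact $A$ with $0<\Hd(A)<\infty$ whose compact subsets all satisfy \eqref{nofield}. For $s>d$ this includes the compact $(\Hd,d)$-rectifiable sets whose Minkowski content equals their Hausdorff measure; see \cite[Theorem 4.1]{BHRS}.
\end{remark}

\section{Proofs}\label{s_proofs}

We abbreviate $a:=s/d$, $C:=C_{s,d}$, $\tau:=\T$ and $\lambda:=\HA$. The measure $\lambda$ is finite. Theorem \ref{poppy} applies to every compact $K\subset A$, and $\tau(n)/\tau(N)\to\alpha^{1+a}$ when $n/N\to\alpha>0$. Hence
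\begin{equation}\label{fraction}
\frac{\mathcal E_s(K,n)}{\tau(N)}\longrightarrow\frac{C\alpha^{1+a}}{\lambda(K)^a}
\qquad\text{if } N\to\infty \text{ and } \frac nN\to\alpha>0 .
\end{equation}

\subsection{Slicing by compact sets}
Let $f:A\to[-\infty,+\infty)$ be upper semi-continuous and let $\eps>0$. Since $f$ is bounded above, the set $\{f\ge0\}$ is the union of finitely many disjoint slices
\[
B_j:=\{x\in A:\ j\eps\le f(x)<(j+1)\eps\},\qquad j=0,\dots,m .
\]
They need not be compact, so we replace them before applying \eqref{fraction}.

\begin{lemma}\label{slicing}
For $r>0$ and $0\le j\le m$ there are compact sets
\[
D_j(r)\subset B_j,\qquad K_j(r)\subset\{f<(j+1)\eps\},
\]
such that $K_0(r),\dots,K_m(r)$ cover $\{f\ge0\}$, and both $\lambda(D_j(r))$ and $\lambda(K_j(r))$ tend to $\lambda(B_j)$ as $r\to0$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
The sets $F_j:=\{f\ge j\eps\}$ are compact, $B_j=F_j\setminus F_{j+1}$, and $F_{m+1}=\emptyset$. Put
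\[
K_j(r):=\{x\in A:\ \dist(x,F_j)\le r\le\dist(x,F_{j+1})\},\qquad D_j(r):=K_j(r)\cap F_j .
\]
These sets are compact and miss $F_{j+1}$, which gives the two inclusions. A point $x\in F_0$ lies in $K_j(r)$ for the largest $j$ with $\dist(x,F_j)\le r$. As $r\to0$, the indicator functions of $K_j(r)$ and $D_j(r)$ converge pointwise to that of $B_j$, because $F_j$ and $F_{j+1}$ are closed. Dominated convergence finishes the proof.
\end{proof}

\begin{example}
The closures of the slices would not do. Let $A=[0,1]$ and $\eps=1$, and let $f$ be the indicator function of a Cantor set $F$ of measure $1/2$. Then $B_0$ has measure $1/2$, but its closure is all of $A$. The lemma instead thickens $F$ to $K_1(r)=\{\dist(\cdot,F)\le r\}$ and shrinks $B_0$ to $K_0(r)=\{\dist(\cdot,F)\ge r\}$.
\end{example}

\subsection{Proofs of the main theorems}

\begin{proof}[\textbf{Proof of Theorem \ref{dual}}]
\textbf{(\textit{i}) One slice.} Let $K\subset A$ be compact, let $t>0$, and let $\eta_N\subset K$ have at most $N$ points. We claim that
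\begin{equation}\label{oneslice}
\limsup_{N\to\infty}\left(t\,\frac{\#\eta_N}{N}-\frac{E_s(\eta_N)}{\tau(N)}\right)\le\Phi(t)\,\lambda(K).
\end{equation}
Pass to a subsequence that realizes the upper limit and along which $\#\eta_N/N\to\alpha\in[0,1]$. If $\alpha=0$, the left-hand side is at most $0$. If $\alpha>0$ and $\lambda(K)=0$, it is $-\infty$ by \eqref{fraction}. Otherwise put $u:=\alpha/\lambda(K)$. By \eqref{fraction} and \eqref{legendre}, the left-hand side is at most $(tu-Cu^{1+a})\lambda(K)\le\Phi(t)\lambda(K)$.

\textbf{(\textit{ii}) Summation.} Fix $\eps,r>0$. By Lemma \ref{slicing}, we can divide $\omega_N\cap\{f\ge0\}$ into disjoint sets $\eta_N^j\subset K_j(r)$, $0\le j\le m$. Discarding the points where $f<0$ and the interactions between different parts gives
\[
\frac1N\sum_{x\in\omega_N}f(x)-\frac{E_s(\omega_N)}{\tau(N)}
\le\sum_{j=0}^m\left((j+1)\eps\,\frac{\#\eta_N^j}{N}-\frac{E_s(\eta_N^j)}{\tau(N)}\right).
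\]
Apply \eqref{oneslice} to each term, and then let $r\to0$. The left-hand side of \eqref{dualineq} is thus at most
\[
\sum_{j=0}^m\Phi\bigl((j+1)\eps\bigr)\lambda(B_j)\le\int\Phi(f+\eps)\dd\lambda .
\]
Since $f$ is bounded above, the last integral tends to $\int\Phi(f)\dd\lambda$ as $\eps\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The field $q$ is bounded below, so $L\mapsto\int\varphi(L-q)\dd\lambda$ is finite and continuous on $\R$. This function vanishes for $L\le\min q$ and is strictly increasing where it is positive. It tends to $+\infty$ because $\lambda(\{q<\infty\})>0$. It therefore takes the value $1$ at exactly one point $L_1$.

The function $f:=L_1-q$ is upper semi-continuous, and $\mu:=\mu_A^q$ has density $\varphi(f)$ with respect to $\lambda$. In particular $\mu$ is carried by $\{f>0\}$, where $f$ is bounded. By \eqref{phi}, the number $S:=S(q,A)$ is
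\begin{equation}\label{S}
S=L_1-\frac{a}{1+a}\int f\dd\mu=L_1-\int\Phi(f)\dd\lambda .
\end{equation}

\textbf{(\textit{i}) The upper bound.} Fix $\eps>0$, slice $f$ as above, and put $\alpha_j:=\mu(B_j)$. We keep only the indices with $\alpha_j>0$. For these,
\begin{equation}\label{alpha}
\sum_j\alpha_j=1,\qquad \lambda(B_j)>0,\qquad
C\left(\frac{\alpha_j}{\lambda(B_j)}\right)^{a}\le C\varphi\bigl((j+1)\eps\bigr)^a=\frac{(j+1)\eps}{1+a}.
\end{equation}
Take $r$ so small that every $D_j(r)$ has positive measure. Write $N=\sum_j n_j$ with integers $n_j=n_j(N)$ such that $n_j/N\to\alpha_j$, and place in each $D_j(r)$ an $n_j$-point minimizer of $E_s$ on that set. The sets $D_j(r)$ are compact and disjoint, so the interactions between them add up to $O(N^2)=o(\tau(N))$. Also $q\le L_1-j\eps$ on $D_j(r)$. Hence \eqref{fraction} gives
\[
\limsup_{N\to\infty}\frac{\Emin(A,N)}{\tau(N)}
\le\sum_j\alpha_j\left[C\left(\frac{\alpha_j}{\lambda(D_j(r))}\right)^a+L_1-j\eps\right].
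\]
Let $r\to0$. By \eqref{alpha}, the limit of the right-hand side is at most
\[
L_1+\eps-\frac a{1+a}\sum_j(j+1)\eps\,\alpha_j
\le L_1+\eps-\frac a{1+a}\int f\dd\mu=S+\eps .
\]
As $\eps$ was arbitrary, $\limsup_N\Emin(A,N)/\tau(N)\le S$.

\textbf{(\textit{ii}) The lower bound.} Let $g:A\to\R$ be continuous and let $t>0$. Apply Theorem \ref{dual} to $f+tg=L_1-q+tg$ and use \eqref{S}. For any $N$-point sets $\omega_N\subset A$ we obtain
\begin{equation}\label{perturbed}
\limsup_{N\to\infty}\left(\frac tN\sum_{x\in\omega_N}g(x)+S-\frac{\Eq(\omega_N)}{\tau(N)}\right)
\le\int\bigl(\Phi(f+tg)-\Phi(f)\bigr)\dd\lambda .
\end{equation}
Taking $g=0$ and minimizers $\omega_N$ gives $\liminf_N\Emin(A,N)/\tau(N)\ge S$. This proves \eqref{limit}.

\textbf{(\textit{iii}) The distribution.} Suppose that $\Eq(\omega_N)/\tau(N)\to S$. Dividing \eqref{perturbed} by $t$ gives
\[
\limsup_{N\to\infty}\frac1N\sum_{x\in\omega_N}g(x)\le\int\frac{\Phi(f+tg)-\Phi(f)}{t}\dd\lambda .
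\]
Since $\Phi'=\varphi$, the integrand tends to $g\,\varphi(f)$ as $t\to0$; both are zero where $f=-\infty$. For $t\le1$ its absolute value is at most $\|g\|_\infty\,\varphi(\max f+\|g\|_\infty)$. The right-hand side therefore tends to $\int g\dd\mu$. Applying the resulting inequality to both $g$ and $-g$ yields \eqref{weak}.
\end{proof}

\end{document}
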